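\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Transience of the Monotone Adaptive Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amir, Benjamini, Gurel-Gurevich and Kozma showed that a random walk on $\Z^2$
can be made transient by raising conductances from $1$ to $2$ along its path.
We give a short, self-contained proof of their theorem. It consists of
following the sum of $\log(1+|X_t-a|^2)$ over the vertices $a$ visited so far,
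and the only tools it needs are optional stopping, Kolmogorov's maximal
inequality and the Borel--Cantelli lemma.
\end{abstract}

\section{Introduction}

Theseus wanders through an infinite square grid of rooms, and picks a wide door
twice as readily as a narrow one. At first the northern and southern doors are
wide and all the others are narrow. Daedalus walks beside him and widens the
eastern door of every room they reach. This nudges Theseus eastward, but only
if the western door is still narrow, so deep inside familiar territory he feels
nothing. Will the nudges come often enough to carry him away for good?

They will. This is Theorem 6.1 of Amir, Benjamini, Gurel-Gurevich and Kozma
\cite{ABGK}, from whom we borrow the two characters, and who call the process
the \emph{Monotone Adaptive Walk}, or \emph{MAW}. The theorem shows that their
recurrence criterion for trees does not extend to general graphs. As with the
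excited random walk of Benjamini and Wilson \cite{BW}, the difficulty is to
show that $n$ steps contain many more than $\sqrt n$ nudges, so that the drift
beats the diffusive fluctuations.

In this paper we get such a bound from a single quantity, the sum of
$\log(1+|X_t-a|^2)$ over the visited vertices $a$. If about $k$ vertices have
been visited, this sum gains a constant on average at each ordinary step, and
loses $O(\sqrt k)$ at each nudge. Yet up to time $n$ it is only $O(k\log n)$.
New territory produces nudges at a positive rate, so $k$ nudges come with
$O(k)$ visited vertices. This suggests $n=O(k\log n+k^{3/2})$, and one
application of optional stopping makes the calculation rigorous.

\textbf{Related works:} We know of two earlier proofs, both in \cite{ABGK}.
The first takes its range estimate from the theorem of Menshikov and Popov on
strongly directed submartingales \cite[Theorem 1.4]{MP}, which builds on the
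martingale approach of \cite{MPRV}. The second adapts the tan points of
\cite{BW}. It uses Brownian motion in cones, strong approximation, a second
moment argument and a coupling with simple random walk. Our proof needs none of
these. Their place is taken by Lemma \ref{lem:log}, a direct calculation with
the logarithm.

Several ideas below come from earlier work. The comparison of drift with
fluctuations is that of \cite{BW}. Lemma \ref{lem:squares} is a first moment
version of the argument with $3\times3$ squares in \cite{ABGK}. Potentials that
change with the history of the walk are used on $\N$ and on trees in
\cite{ABGK}, where the idea is traced to Davis \cite{Davis} and to Vervoort.
The closest methods are in two recent papers about other walks. Bou-Rabee and
Peres \cite{BP} use a potential made of exit times to show that planar
once-reinforced walk crosses $k$ distinct edges in expected time $O(k^{3/2})$.
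Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} control the local times of
centrally excited walk by applying Dynkin's formula to the potential kernel,
with the drift entering through the gradient of the kernel. Our inequality
\eqref{eq:drift} may be viewed as a one-sided form of that formula, summed over
the visited vertices, with an explicit logarithm replacing the kernel. Summing
first removes the need for local times and concentration inequalities.

Zerner \cite{Zerner} gave another proof of transience for excited walks, based
on the environment viewed from the particle. In his model the bias at a vertex
is determined by the number of visits to that vertex, which is not the case for
MAW. Finally, Li and Park \cite{LP} proved the conjecture of \cite{ABGK} that
increasing conductances chosen in advance, and bounded by those of a recurrent
network, give a recurrent walk. So Daedalus does have to watch Theseus.

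\textbf{Structure of the paper:} Section \ref{sec:defs} defines the walk, and
Section \ref{sec:main} contains the whole proof of transience. Section
\ref{sec:remarks} discusses two variants and a question. The appendix, which is
not needed for transience, recovers the rate of escape $t^{3/4-o(1)}$ given by
the second proof in \cite{ABGK}.

\section{Definitions}\label{sec:defs}

We write $e_1=(1,0)$. For a walk $X_t=(x_t,y_t)$ on $\Z^2$, let
$R_t=\{X_0,\dots,X_t\}$ be its range and let $H_t$ be the $\sigma$-field
generated by $X_0,\dots,X_t$. The letter $C$ denotes absolute constants.

\begin{definition}
The \emph{MAW} starts at $X_0=0$, and at time $t$ crosses an edge at $X_t$
chosen with probability proportional to its current conductance. Vertical edges
have conductance $2$. At time $t$, the horizontal edge $\{v,v+e_1\}$ has
conductance $2$ if $v\in R_t$ and conductance $1$ otherwise.
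\end{definition}

\begin{definition}
A walk is \emph{transient} if, almost surely, no vertex is visited infinitely
often.
\end{definition}

\begin{definition}
A time $t$ is \emph{excited} if $X_t-e_1\notin R_t$. We let $I_t$ be the
indicator of this event and put $N_t=\sum_{s<t}I_s$.
\end{definition}

At an excited time the MAW steps left with probability $1/7$, and in each of
the other directions with probability $2/7$. At all other times the step is
uniform. For $g:\Z^2\to\R$ let
\[
\Delta g(z)=\frac14\sum_{|e|=1}\big(g(z+e)-g(z)\big),
\qquad Dg(z)=g(z-e_1)-g(z).
\]
Then for every function $g$ determined by $H_t$,
\begin{equation}\label{eq:step}
\E\big(g(X_{t+1})-g(X_t)\mid H_t\big)
=\Big(1+\frac{I_t}7\Big)\Delta g(X_t)-\frac{I_t}7\,Dg(X_t).
\end{equation}
In particular
\[
M_t=x_t-N_t/7
\]
is a martingale. Since $|x_{t+1}-x_t|\le1$, its increments have conditional
variance at most $1$, and so $\E M_t^2\le t$.

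\section{MAW on $\Z^2$}\label{sec:main}

\begin{theorem}[{\cite[Theorem 6.1]{ABGK}}]\label{thm:main}
Almost surely $x_t\to\infty$. In particular, the MAW is transient.
\end{theorem}

Define the potential of a finite set $A\subset\Z^2$ by
\[
F_A(z)=\sum_{a\in A}f(z-a),\qquad f(z)=\log(1+|z|^2),
\]
where $|z|$ is the Euclidean norm. The first lemma bounds the two terms of
\eqref{eq:step} for $g=F_A$. The second says that a large range forces many
excited times.

\begin{lem}\label{lem:log}
We have $\Delta F_A\ge\log2$ on $A$, and $DF_A\le10\sqrt{|A|}$ on $\Z^2$.
\end{lem}

\begin{proof}
Let $z=(x,y)$ and $r=|z|^2$. Then
\begin{align*}
\prod_{|e|=1}\big(1+|z+e|^2\big)
&=\big((r+2)^2-4x^2\big)\big((r+2)^2-4y^2\big)\\
&=(1+r)^4+2r^2+12r+15+16x^2y^2 .
\end{align*}
Taking logarithms shows that $\Delta f\ge0$ everywhere and that
$\Delta f(0)=\log2$. This gives the first claim.

Next, $\log(1+u)\le u$ and $(1+2u)^2\le5(1+u^2)$ give
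\begin{equation}\label{eq:grad}
Df(z)\le\frac{1-2x}{1+|z|^2}\le\frac5{1+2|z|}.
\end{equation}
List the points of $A$ as $a_1,a_2,\dots$ by increasing distance from $z$. At
most $(1+2\rho)^2$ lattice points lie within distance $\rho$ of $z$, so
$1+2|z-a_j|\ge\sqrt j$. Hence
$DF_A(z)\le\sum_{j\le|A|}5/\sqrt j\le10\sqrt{|A|}$.
\end{proof}

\begin{lem}\label{lem:squares}
Every bounded stopping time $\tau$ satisfies $\E|R_\tau|\le64(\E N_\tau+3)$.
\end{lem}

\begin{proof}
Partition $\Z^2$ into squares of $2\times2$ vertices, and suppose that the walk
visits one of them for the first time at time $t$. If $X_t$ is in the right
column of the square, then $t$ is excited. If it is in the left column, then
with conditional probability at least $1/16$ the walk steps right and then
vertically within the square. The other vertex of the left column is then still
unvisited, so $t+2$ is excited.

Let $J_t$ indicate that a square is first visited at time $t$. Let $J'_t$
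indicate that, in addition, $t$ or $t+2$ is an excited time at which the walk
is in that square. We have shown that $J_t\le16\,\E(J'_t\mid H_t)$. Different
squares yield different excited times, and $\{t\le\tau\}\in H_t$, so
\[
\E|R_\tau|\le4\,\E\sum_{t\le\tau}J_t\le64\,\E\sum_{t\le\tau}J'_t
\le64\,\E N_{\tau+3}\le64(\E N_\tau+3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_t=F_{R_t}(X_t)$. Then $Z_0=0$ and $Z_t\le|R_t|\log(1+t^2)$. Since
$f(0)=0$, we have $Z_{t+1}=F_{R_t}(X_{t+1})$. As $X_t\in R_t$, equation
\eqref{eq:step} and Lemma \ref{lem:log} give
\begin{equation}\label{eq:drift}
\E(Z_{t+1}-Z_t\mid H_t)\ge\log2-2I_t\sqrt{|R_t|}.
\end{equation}

Fix positive integers $n$ and $k$, and let $\tau$ be the first time $t$ at
which $N_t=k$ or $t=n$. Then $N_\tau\le k$, so Lemma \ref{lem:squares} gives
$\E|R_\tau|\le256k$, and hence $\E\sqrt{|R_\tau|}\le16\sqrt k$. Summing
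\eqref{eq:drift} over $t<\tau$ and taking expectations,
\begin{equation}\label{eq:time}
(\log2)\,\E\tau\le\E Z_\tau+2k\,\E\sqrt{|R_\tau|}
\le256k\log(1+n^2)+32k^{3/2}.
\end{equation}

Take $k=\lceil n^{0.6}\rceil$. If $N_n<k$ then $\tau=n$, so
\[
\P(N_n<n^{0.6})\le\frac{\E\tau}{n}\le Cn^{-0.1}.
\]
By Kolmogorov's maximal inequality for martingales,
\[
\P\Big(\max_{t\le2n}|M_t|>n^{0.55}\Big)\le\frac{\E M_{2n}^2}{n^{1.1}}
\le2n^{-0.1}.
\]
Both bounds are summable over $n=2,4,8,\dots$. By the Borel--Cantelli lemma,
almost surely, for all large such $n$ and all $t\in[n,2n]$,
\[
x_t=\frac{N_t}7+M_t\ge\frac{n^{0.6}}7-n^{0.55}.
\]
The right hand side tends to infinity.
\end{proof}

\section{Two remarks and a question}\label{sec:remarks}

\begin{remark}
The argument also proves the theorem of \cite{BW} that planar excited random
walk is transient. There the excited times are the first visits, at which the
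walk steps right and left with probabilities $(1\pm\beta)/4$ for some
$\beta\in(0,1]$. The right hand side of \eqref{eq:step} becomes
\[
\Delta g(X_t)-\tfrac\beta4I_t\big(Dg(X_t)+Dg(X_t+e_1)\big),
\]
so \eqref{eq:drift} holds with $5I_t$ in place of $2I_t$, and the martingale is
$x_t-\beta N_t/2$. Lemma \ref{lem:squares} is replaced by the trivial bound
$|R_t|\le N_t+1$.
\end{remark}

\begin{remark}
The introduction of \cite{ABGK} describes a variant of MAW in which vertical
edges have conductance $1$. It is transient as well. Let $\Delta$ give weight
$1/3$ to each horizontal neighbour and $1/6$ to each vertical one. Then
\eqref{eq:step} holds with $5$ in place of $7$, and the probability $1/16$ in
Lemma \ref{lem:squares} becomes $1/18$. Take $f=\log s$ with $s=1+x^2+2y^2$, so
that
\[
6\Delta f=2\log\big((s+1)^2-4x^2\big)+\log\big((s+2)^2-16y^2\big)-6\log s .
\]
For fixed $s$ this is concave in $x^2\in[0,s-1]$. It is nonnegative at the two
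endpoints, because
\[
(s+1)^4(s^2-4s+12)\ge s^6\quad\text{and}\quad(s^2-2s+5)(s+2)\ge s^3,
\]
as one sees by expanding. Thus $\Delta f\ge0$. We still have
$\Delta f(0)\ge\log2$ and $Df(z)\le5/(1+2|z|)$, so the rest of the proof
changes only in its constants.
\end{remark}

Excited random walk in the plane has positive speed, see for instance
\cite{MPRV}. Our estimates stop short of this, since the bound on $DF_A$ allows
for a range packed tightly around the walker.

\begin{question}
Is there an equally short proof that $\liminf x_t/t>0$ for the MAW?
\end{question}

\appendix
\stepcounter{section}
\section*{Appendix: the rate of escape}

The tan point proof in \cite{ABGK} yields a rate in addition to transience. The
same rate follows from our potential.

\begin{theorem}\label{thm:rate}
For every $\epsilon>0$, almost surely $x_t\ge t^{3/4-\epsilon}$ for all large
$t$.
\end{theorem}

By \eqref{eq:grad}, $Df(x,y)\le0$ when $x\ge1$. So vertices strictly to the
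left of the walker may be dropped when bounding $DF_{R_t}(X_t)$. Consequently
\eqref{eq:drift} remains true with $|R_t|$ replaced by $|R_t^+|$, where
\[
R_t^+=\{(x,y)\in R_t:x\ge x_t\}.
\]
This set is small, because creating it would otherwise have pushed the walker
further to the right.

\begin{lem}\label{lem:right}
For every $n\ge1$ we have $\E\max_{s\le n}|R_s^+|\le C\sqrt n$.
\end{lem}

\begin{proof}
Take $J_t$ and $J'_t$ from the proof of Lemma \ref{lem:squares}, and put
$d_t=\E(J'_t\mid H_t)-J'_t$. Then $|d_t|\le1$, $\E(d_t\mid H_t)=0$, and $d_t$
is $H_{t+2}$-measurable. Hence the partial sums of $d_t$ over even $t$ form a
martingale, and so do those over odd $t$. By Doob's $L^2$ inequality, both
\[
W^*=\max_{m\le n}\Big|\sum_{t\le m}d_t\Big|
\qquad\text{and}\qquad M^*=\max_{t\le n}|M_t|
\]
have expectation at most $C\sqrt n$.

Given $s\le n$, let $u\le s$ be the first time at which $x_u\ge x_s-1$. Then
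\[
N_s-N_u=7(x_s-x_u)-7(M_s-M_u)\le7+14M^*.
\]
A square that meets $R_s^+$ lies in the half-plane $\{x\ge x_s-1\}$, so it is
first visited during $[u,s]$. Therefore
\begin{align*}
|R_s^+|\le4\sum_{t=u}^sJ_t\le64\sum_{t=u}^s(J'_t+d_t)
&\le64(N_s-N_u+3+2W^*)\\
&\le64(10+14M^*+2W^*).
\end{align*}
The last bound does not depend on $s$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $\epsilon<0.2$. Repeat the derivation of \eqref{eq:time}
with the improved form of \eqref{eq:drift}. By Lemma \ref{lem:right} and
Jensen's inequality,
\[
(\log2)\,\E\tau\le256k\log(1+n^2)+2k\,\E\max_{s\le n}\sqrt{|R_s^+|}
\le Ckn^{1/4}.
\]
Hence $\P(N_n<k)\le Ckn^{-3/4}$. Take $k=\lceil n^{3/4-\epsilon/2}\rceil$ and
apply the Borel--Cantelli lemma along powers of $2$ as before. Almost surely,
for all large such $n$ and all $t\in[n,2n]$,
\[
x_t\ge\frac{n^{3/4-\epsilon/2}}7-n^{0.55}\ge t^{3/4-\epsilon}.\qedhere
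\]
\end{proof}

\end{document}
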